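\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof for prime-power Diophantine tuples]
{A short proof of the uniform bound for prime-power Diophantine tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set of positive integers is a positive $D(n)$-tuple if $ab+n$ is a square
for any two distinct members $a,b$. In 2026, Dujella proved that, for a prime
$p$, a positive $D(\pm p^r)$-tuple containing no multiple of $p$ has fewer
than $2^{121}$ elements. We give a short proof of this theorem, with the
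bound $34$. One $3\times3$ Vandermonde determinant and the pigeonhole
principle show that the ordered elements satisfy $a_{i+6}>a_i^2a_{i+5}$, for
every prime power and both signs. No elimination theory or machine
computation is needed. It follows that positive $D(\pm p)$-tuples have at
most $35$ elements and positive $D(\pm p^2)$-tuples at most $38$.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $n\ne0$. A set of $m$ nonzero integers is called a
$D(n)$-$m$-tuple if $ab+n$ is a perfect square whenever $a$ and $b$ are
distinct members of the set. The tuple is \emph{positive} if all its members
are. The classical examples are $\{1,33,68,105\}$ for $n=256$, due to
Diophantus, and $\{1,3,8,120\}$ for $n=1$, due to Fermat. We refer
to~\cite{Dbook} for the history of the subject.

Write $M_n^+$ for the supremum of the sizes of positive $D(n)$-tuples.
It is known that $M_n^+=3$ for $n\equiv2\pmod4$ (Brown~\cite{Brown}), that
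$M_1^+=4$ (He, Togb\'e and Ziegler~\cite{HTZ}), and that $M_{-1}^+=3$
(Bonciocat, Cipu and Mignotte~\cite{BCM}). For arbitrary $n$,
Dujella~\cite{Dcamb} showed that at most $21$ elements are $\ge|n|^3$, so the
problem is to count the elements below $|n|^3$. Here sieve methods lead to
logarithmic bounds: $M_n^+<15.476\log|n|$ for $|n|>400$
(Dujella~\cite{DBounds}), and $M_n^+\le(2+o(1))\log|n|$ (Yip~\cite{Yip}).

For a prime $p$, Dujella and Luca~\cite{DL} proved that
$M_{\pm p}^+<3\cdot2^{168}$. Recently Dujella~\cite{Dpp} treated prime
powers. He calls a $D(\pm p^r)$-tuple \emph{reduced} if it contains no
multiple of $p$, and he shows that a positive reduced tuple has fewer than
$2^{121}$ elements. The heart of his proof is a gap principle
$a_{i+\ell}>p^{r\gamma}a_i$, with $\ell<2^{35}$ and $\gamma>2^{-26}$, valid
for $p^r>2^{2^{117}}$. It is obtained by dividing the nonregular triples into
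two branches, constructing an eliminant of controlled degree and height for
five congruences, certifying by computer that a Jacobian is nonzero, and
taking a norm from a multiquadratic function field.

The purpose of this paper is to replace all of these steps by one
divisibility relation, which yields the gap principle
$a_{i+6}>a_i^2a_{i+5}$ with no condition on the size of $p^r$. We obtain
Theorem~1.1 of~\cite{Dpp} in the following sharper form.

\begin{theorem}[reduced tuples]\label{thm:main}
For every prime $p$, every $r\ge1$ and each $\eps\in\{\pm1\}$, a positive
reduced $D(\eps p^r)$-tuple has at most $34$ elements.
\end{theorem}

\begin{corollary}[primes]\label{cor:prime}
For every prime $p$ we have $M_{\pm p}^+\le35$.
\end{corollary}

\begin{corollary}[squares and higher powers]\label{cor:powers}
For every prime $p$ and every $k\ge1$,
\[
 M_{\pm p^{2k}}^+\le34k+4,\qquad M_{\pm p^{2k+1}}^+\le34k+35.
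\]
In particular, $M_{\pm p^2}^+\le38$. Without the assumption of positivity,
a $D(p^2)$-tuple has at most $76$ elements and a $D(-p^2)$-tuple at most $38$.
\end{corollary}

The outer plan of the proof is that of~\cite{DL,Dpp}: a gap principle carries
us from $|n|^{1/4}$ to $|n|^3$, and the estimate of~\cite{Dcamb} handles the
elements beyond. That estimate is used exactly as in~\cite{Dpp}, and it is
the only result quoted in the proof of Theorem~\ref{thm:main}. The
factorization~\eqref{eq:factor} below also occurs
in~\cite[Section~5]{Dpp}; compare~\cite[Lemma~3.1]{DL}. What we add is to
multiply three such factorizations, attached to three integer points of one
hyperbola, and to recognize a determinant in the product. This is modelled on
the arguments for lattice points on short arcs due to
Jarn\'{\i}k~\cite{Jarnik}, Cilleruelo and C\'ordoba~\cite{CC} and, in
Vandermonde form, Ramana~\cite{Ramana}. Sorting the points into residue
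classes before forming a determinant is familiar from the method of
Heath-Brown~\cite{HB}.

\section{Preliminary bounds}

In this section $n$ is any nonzero integer. The first observation is
essentially Lemma~2.1 of~\cite{Dpp}, and we include its proof.

\begin{lemma}\label{lem:small}
If $a_1<a_2<a_3$ belong to a positive $D(n)$-tuple, then $a_3^4>|n|$.
\end{lemma}

\begin{proof}
For $n<0$ we have $a_3^2>a_1a_2\ge|n|$. For $n>0$, let $a_1a_3+n=x^2$ with
$x>\sqrt n$. The larger square $a_2a_3+n$ is at least $(x+1)^2$, so
$a_3^2>a_3(a_2-a_1)\ge2x+1>\sqrt n$.
\end{proof}

The precise form of the estimate for large elements is as follows.

\begin{theorem}[{Dujella~\cite[Theorem~1]{Dcamb}}]\label{thm:large}
A positive $D(n)$-tuple has at most $21$ elements in $[\,|n|^3,\infty)$.
\end{theorem}

\section{A divisibility lemma}\label{sec:div}

From now on $n=\eps p^r$, and $A$ is a positive reduced $D(n)$-tuple. Fix two
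elements $u<v$ of $A$. For each $t\in A$ with $t<u$, define integers
$x_t,y_t\ge0$ by
\begin{equation}\label{eq:xy}
 x_t^2=ut+n,\qquad y_t^2=vt+n.
\end{equation}
Since $p\mid n$ and $p\nmid uvt$, both $x_t$ and $y_t$ are prime to $p$, and
in particular positive. For elements $s<t<u$ of $A$ put
\[
 R_{st}=x_sy_t-x_ty_s,\qquad S_{st}=x_sy_t+x_ty_s.
\]
Then
\begin{equation}\label{eq:factor}
 R_{st}S_{st}=(us+n)(vt+n)-(ut+n)(vs+n)=n(v-u)(t-s).
\end{equation}

\begin{lemma}\label{lem:div}
Among any five elements of $A$ smaller than $u$ there are three, $a<b<c$,
such that
\[
 S_{ab}S_{ac}S_{bc}\mid(v-u)^2V,\qquad\text{where } V=(b-a)(c-a)(c-b).
\]
\end{lemma}

\begin{proof}
For any three elements $a<b<c$ of the five, Vandermonde's identity gives
\[
 R_{ab}R_{ac}R_{bc}=
 \det\begin{pmatrix}
 x_a^2&x_ay_a&y_a^2\\
 x_b^2&x_by_b&y_b^2\\
 x_c^2&x_cy_c&y_c^2
 \end{pmatrix}.
\]
By~\eqref{eq:xy}, the first and third columns are congruent modulo $v-u$, so
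$v-u$ divides $R_{ab}R_{ac}R_{bc}$. Multiplying~\eqref{eq:factor} over the
three pairs and cancelling one factor $v-u$, we get
\begin{equation}\label{eq:weak}
 S_{ab}S_{ac}S_{bc}\mid n^3(v-u)^2V.
\end{equation}
The only prime factor of $n$ is $p$. It is therefore enough to choose $a,b,c$
so that the exact power of $p$ in $S_{ab}S_{ac}S_{bc}$ divides $V$.

Let $q=p$ if $p$ is odd, and $q=4$ if $p=2$. The unit $y_tx_t^{-1}$ modulo
$q$ takes at most two values as $t$ varies. Indeed, for odd $p$ it is a
square root of $vu^{-1}$ modulo $p$, while modulo $4$ there are only two
units. Choose $a<b<c$ among the five elements so that they give the same
value $\rho$. For $s<t$ in $\{a,b,c\}$ we then have
\[
 S_{st}\equiv2\rho x_sx_t\pmod q.
\]
If $p$ is odd, this shows that $p\nmid S_{st}$. If $p=2$, it shows that
$S_{st}\equiv2\pmod4$, and $t-s$ is even because $s$ and $t$ are odd. In both
cases the exact power of $p$ in $S_{st}$ divides $t-s$, as required.
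\end{proof}

\section{From divisibility to a uniform gap}

\begin{proposition}\label{prop:gap}
Let $a_1<a_2<\cdots<a_m$ be a positive reduced $D(\eps p^r)$-tuple. Then
\[
 a_{i+6}>a_i^2\,a_{i+5}\qquad(1\le i\le m-6).
\]
\end{proposition}

\begin{proof}
Take $u=a_{i+5}$ and $v=a_{i+6}$, and choose $a<b<c$ among
$a_i,\ldots,a_{i+4}$ by Lemma~\ref{lem:div}. For $s<t$ in $\{a,b,c\}$,
equation~\eqref{eq:xy} gives
\[
 S_{st}^2>x_t^2y_s^2>(x_t^2-x_s^2)(y_s^2-x_s^2)=us(v-u)(t-s).
\]
Multiplying over the three pairs and using the lemma, we find
\[
 u^3a^2b\,(v-u)^3V<(S_{ab}S_{ac}S_{bc})^2\le(v-u)^4V^2.
\]
Since $V<bc^2<bu^2$, it follows that
\[
 u^3a^2b<(v-u)V<vbu^2.
\]
Hence $v>a^2u\ge a_i^2u$.
\end{proof}

\section{Proof of the main theorem and its corollaries}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $a_1<\cdots<a_m$ be the elements of the tuple. We may assume $m\ge14$.
Proposition~\ref{prop:gap} for $i=3,\ldots,8$, followed by
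Lemma~\ref{lem:small}, gives
\[
 a_{14}>(a_3a_4a_5a_6a_7a_8)^2a_8>a_3^{12}>|n|^3.
\]
So at most $13$ elements lie below $|n|^3$, and Theorem~\ref{thm:large}
yields $m\le13+21=34$.
\end{proof}

The corollaries are deduced by the same reductions as
in~\cite[Section~8]{Dpp}.

\begin{proof}[Proof of Corollary~\ref{cor:prime}]
If $p$ divides both $a$ and $b$, then $ab\pm p$ is divisible by $p$ but not
by $p^2$, and so it is not a square. A positive $D(\pm p)$-tuple thus becomes
reduced after the removal of at most one element.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:powers}]
Let $r\ge2$ and consider a positive $D(\eps p^r)$-tuple. At most $34$ of its
elements are prime to $p$. If $p\alpha$ and $p\beta$ are two of the others,
then $p^2(\alpha\beta+\eps p^{r-2})$ is a square, and hence so is
$\alpha\beta+\eps p^{r-2}$. This proves
\[
 M_{\eps p^r}^+\le34+M_{\eps p^{r-2}}^+.
\]
The two displayed bounds of the corollary follow by induction, starting from
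$M_{\pm1}^+\le4$ (see~\cite{HTZ,BCM}) and from Corollary~\ref{cor:prime}.

In a tuple with elements of either sign, the positive elements form a
positive tuple, and so do the negatives of the remaining ones. This gives the
bound $2\cdot38=76$ for $n=p^2$. For $n=-p^2$ all pairwise products are
positive, so only one sign occurs.
\end{proof}

\begin{remark}
The assumption that $|n|$ is a prime power was needed only for the choice of
$a,b,c$ after~\eqref{eq:weak}. Suppose that $n$ has $\omega\ge1$ distinct
prime factors, and consider a positive $D(n)$-tuple whose elements are prime
to $n$. Recording $y_tx_t^{-1}\bmod q$ for each prime $p\mid n$ sorts the
elements $t<u$ into at most $2^\omega$ classes. Hence Lemma~\ref{lem:div}
holds with $L=2^{\omega+1}+1$ in place of five, and the same proofs give
$a_{i+L+1}>a_i^2a_{i+L}$ and $a_{L+9}>|n|^3$. The tuple therefore has at most
$2^{\omega+1}+30$ elements.

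If $n$ is squarefree, each prime factor of $n$ divides at most one element of
an arbitrary $D(n)$-tuple, and so $M_n^+\le2^{\omega+1}+\omega+30$. A bound
depending only on $\omega$ was first obtained in this case in~\cite{DL}.
\end{remark}

\end{document}
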